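\documentclass[reprint,prl,aps,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\eV{\,{\rm eV}}
\def\GeV{\,{\rm GeV}}
\def\rN{\langle r_N^2\rangle}

\begin{document}

\title{Hadronic vacuum polarization as a probe of ultralight dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the response of the $^{171}$Yb$^+$ octupole clock to ultralight dark matter (UDM) coupled to gluons is dominated by hadronic vacuum polarization. Earlier analyses included only nuclear size and mass effects. An oscillating QCD scale changes the screening of electric charge, so the fine-structure constant oscillates even without a direct UDM-photon coupling. Combining a sum rule valid to all orders in the strong interaction with two-loop chiral perturbation theory, we find $\Delta\alpha/\alpha=2.8(5)\times10^{-3}\,\Delta\Lambda_{\rm QCD}/\Lambda_{\rm QCD}$. The octupole-to-quadrupole frequency ratio is then nine times more sensitive to the gluon coupling $d_g$ than was assumed in the existing search. Published data give $|d_g|<3.5\times10^{-7}\,(m_\phi/10^{-22}\eV)$. To our knowledge this is the tightest laboratory limit for UDM masses $m_\phi$ from $6\times10^{-23}$ to $3\times10^{-22}\eV$. For equal couplings to gluons and quark masses, where $^{229}$Th loses most of its enhancement, we obtain the sensitivity without any hadronic or nuclear model.
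\end{abstract}

\maketitle

A light scalar field that makes up the dark matter oscillates at a frequency set by its mass, and its interactions with ordinary matter appear as oscillations of the fundamental constants~\cite{Arvanitaki,DD}. Couplings of such ultralight dark matter (UDM) to quarks and gluons are constrained by microwave clocks~\cite{Hees,Kennedy,Kobayashi,Sherrill} and by equivalence-principle (EP) tests~\cite{MICROSCOPE}. For masses above $10^{-21}\eV$ there are also strong limits from $^{229}$Th, which assume a nuclear enhancement of $10^4$--$10^5$~\cite{Arakawa,Vienna}. Banerjee \emph{et al.}~\cite{Banerjee} showed that optical atomic clocks probe these couplings through the nuclear charge radius, and used $^{171}$Yb$^+$ to improve the limit on the gluon coupling near $10^{-22}\eV$. Flambaum and Mansour developed this approach further~\cite{FM23,FM25}. All three works hold the fine-structure constant $\alpha$ fixed while the QCD parameters vary.

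In this Letter, we show that the accompanying variation of $\alpha$ gives the larger part of the Yb$^+$ signal. It is a radiative correction of order $10^{-3}$, but the nuclear size contributes to a clock frequency only at the same order, and the clock amplifies changes of $\alpha$ about sevenfold. Including it raises the sensitivity to the gluon coupling by a factor of nine over Ref.~\cite{Banerjee} and five over Ref.~\cite{FM25}.

The mechanism has precedents. Our sum rule is a form of the electromagnetic trace anomaly~\cite{Crewther,ChanowitzEllis,LS}. That moving charged thresholds shift $\alpha$ is known from cosmological studies~\cite{Chacko,Dent}. The one-loop pion term has been applied to axion searches with clocks~\cite{Kim,Beadle}. What we add is the clock response to the gluon coupling, its quark-mass corrections, and the resulting limits. We use only published measurements.

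Consider three-flavor QCD at a scale $\mu$, coupled to a scalar $\phi$ by~\cite{DD}
\begin{align}
\mathcal L\supset\varphi\Big[&\frac{d_e(\mu)}{4}F_{\mu\nu}F^{\mu\nu}
-\frac{d_g\beta(g_s)}{2g_s}G_{\mu\nu}G^{\mu\nu}\nonumber\\
&-\sum_{q=u,d,s}(d_{m_q}+\gamma_m d_g)\,m_q\bar qq\Big].
\label{eq:L}
\end{align}
Here $\varphi=\phi/(\sqrt2M_{\rm Pl})$, $M_{\rm Pl}$ is the reduced Planck mass, and $\gamma_m$ is the mass anomalous dimension. The QCD scale $\Lambda\equiv\Lambda_{\rm QCD}$ and the renormalization-group-invariant quark masses $M_q$ vary as
\begin{equation}
\Delta\ln\Lambda=d_g\varphi,\qquad \Delta\ln M_q=d_{m_q}\varphi .
\end{equation}
We work in the isospin limit and write $d_l=d_{m_u}=d_{m_d}$ and $d_s=d_{m_s}$.

The models searched for in Refs.~\cite{Banerjee,Arakawa} have no photon term in the quark-gluon Lagrangian. We therefore set $d_e(\mu)=0$ at $\mu=2\GeV$. The choice of scale matters only at relative order $\alpha_s/\pi$.

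Atomic energies depend on the electromagnetic coupling at zero momentum. It is related to the $\overline{\rm MS}$ coupling $\bar\alpha$ by
\begin{equation}
\frac1\alpha=\frac1{\bar\alpha(\mu)}+4\pi\,\Pi(0)+\text{lepton terms},
\label{eq:match}
\end{equation}
where $\Pi(q^2)$ is the hadronic vacuum polarization (HVP). Since $\Pi(0)$ depends on $\Lambda$ and $M_q$,
\begin{equation}
\frac{\Delta\alpha}{\alpha}=\big[d_e(\mu)+\epsilon\,(h_gd_g+h_ld_l+h_sd_s)\big]\varphi ,
\label{eq:dalpha}
\end{equation}
with $\epsilon=2\alpha/3\pi=1.549\times10^{-3}$ and
\begin{equation}
h_g=-6\pi^2\frac{\partial\Pi(0)}{\partial\ln\Lambda},\qquad
h_{l,s}=-6\pi^2\frac{\partial\Pi(0)}{\partial\ln M_{l,s}} .
\label{eq:hdef}
\end{equation}
Each coefficient is nonperturbative, but their sum is fixed at short distances:
\begin{equation}
h_g+h_l+h_s=\Gamma(\mu)=2\Big[1+a+\frac{103}{48}a^2+\dots\Big],
\label{eq:sum}
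\end{equation}
where $a=\alpha_s(\mu)/\pi$. This holds at leading order in $\alpha$ for any nonzero quark masses. With $\alpha_s(2\GeV)=0.30$ we have $\Gamma=2.23$.

The quark-mass terms are a small part of this sum and follow from chiral perturbation theory. The Supplemental Material contains the proof of Eq.~\eqref{eq:sum} and this calculation. The result is
\begin{equation}
h_l=0.20(4),\quad h_s=0.24(32),\quad h_g=1.79(34).
\label{eq:h}
\end{equation}
The errors are theoretical estimates, dominated for $h_s$ and $h_g$ by one unmeasured low-energy constant.

A pure gluon coupling thus gives $\Delta\alpha/\alpha=2.8(5)\times10^{-3}d_g\varphi$. It is common to define $d_e$ instead as the total variation of the low-energy $\alpha$. In that convention, Eq.~\eqref{eq:dalpha} predicts its value for a scalar coupled to quarks and gluons. Setting it to zero describes a different theory, which has a direct photon coupling tuned to cancel the HVP. As usual for single-coupling limits, we assume no such cancellation.

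We now turn to the atom. The ratio of two optical frequencies responds as
\begin{equation}
\Delta\ln\frac{\nu_a}{\nu_b}=K_\alpha\frac{\Delta\alpha}{\alpha}+K_r\frac{\Delta\rN}{\rN},
\end{equation}
where the second term is the field shift of Ref.~\cite{Banerjee}. Write $\Delta\ln\rN=\sum_X\eta_Xd_X\varphi$, with $X=g,l,s$. Then
\begin{equation}
\Delta\ln\frac{\nu_a}{\nu_b}=\sum_XK_Xd_X\varphi,\quad
K_X=\epsilon K_\alpha h_X+K_r\eta_X .
\label{eq:K}
\end{equation}
Up to small electromagnetic corrections, $\rN=\Lambda^{-2}f(M_q/\Lambda)$ by dimensional analysis. Hence
\begin{equation}
\eta_g+\eta_l+\eta_s=-2 .
\label{eq:eta}
\end{equation}

The individual $\eta_X$ depend on the nuclear model. Reference~\cite{Banerjee} finds $\eta_g=-1.1$ and $\eta_l=-0.34$, and Ref.~\cite{FM25} uses $\eta_g=-2$. The value $\eta_l\simeq1.2$ of Ref.~\cite{FM23} implies $\eta_g\simeq-3.2$ if $\eta_s$ is small. We cover this range with $\eta_g=-2.0(1.2)$.

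We apply Eq.~\eqref{eq:K} to two measured ratios. They compare the electric-octupole (E3) transition of $^{171}$Yb$^+$ with the electric-quadrupole (E2) transition of the same ion and with the $^{87}$Sr clock. Their coefficients are $K_\alpha=-6.95$ and $-6.01$~\cite{FD,Filzinger}. The field-shift constants of Ref.~\cite{Banerjee} are $40$ and $-15\,{\rm GHz/fm^2}$ for E3 and E2, accurate to 15\%. With $\rN=(5.3\,{\rm fm})^2$, they give $K_r=2.4\times10^{-3}$ for E3/E2 and $1.8\times10^{-3}$ for E3/Sr. The Sr field shift and the mass shifts contribute about $10^{-4}$ or less to $K_g$ and are omitted.

\begin{table}[t]
\caption{\label{tab:K}Sensitivities in units of $10^{-3}$. The last row applies to $d_g=d_l=d_s$ and has no hadronic or nuclear model uncertainty. The calculated values of $K_\alpha$ are used without an error, as in Ref.~\cite{Filzinger}.}
\begin{ruledtabular}
\begin{tabular}{lcc}
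 & E3/E2 & E3/Sr\\ \hline
HVP, $\epsilon K_\alpha h_g$ & $-19.3(3.7)$ & $-16.7(3.2)$\\
Field shift, $K_r\eta_g$ & $-4.8(3.0)$ & $-3.6(2.2)$\\
$K_g$, this work & $-24.1(4.8)$ & $-20.3(3.9)$\\ \hline
$K_g$, Ref.~\cite{Banerjee} & $-2.6$ & \\
$K_g$, Ref.~\cite{FM25} & $-4.8$ & \\ \hline
$K_g+K_l+K_s$ & $-28.8$ & $-24.4$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:K} shows that HVP supplies about 80\% of $K_g$. The two effects add: a larger $\Lambda$ increases $\alpha$ and shrinks the nucleus, and both changes lower the E3 frequency. The gain also survives unfavorable choices. If we drop the field shift, use the asymptotic value $\Gamma=2$, and lower $h_g$ by its full error, we still find $|K_g|=1.3\times10^{-2}$ for E3/E2. This is five times the value in Ref.~\cite{Banerjee}.

For a scalar that rescales the whole hadronic sector, $d_g=d_l=d_s\equiv d_h$, the nonperturbative coefficients drop out. Equations~\eqref{eq:sum}, \eqref{eq:K} and \eqref{eq:eta} give
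\begin{equation}
K_h\equiv K_g+K_l+K_s=\frac{2\alpha}{3\pi}\,\Gamma K_\alpha-2K_r .
\label{eq:Kh}
\end{equation}
Only atomic coefficients and perturbative QCD enter.

To set limits we use the results of Filzinger \emph{et al.}~\cite{Filzinger}. Their E3/E2 record, also used in Ref.~\cite{Banerjee}, contains 235 days of data taken over 26 months. Its 95\% confidence limits on the fractional modulation amplitude $A$ lie below about $2\times10^{-17}$ from $1.4\times10^{-8}$ to $5\times10^{-3}$\,Hz. Their E3/Sr limits are almost three times tighter above about $5\times10^{-6}$\,Hz, and we represent them by $A\lesssim8\times10^{-18}$.

We follow the conventions of Ref.~\cite{Banerjee}. The field carries the full local density $\rho=0.4\GeV/{\rm cm}^3$, so its amplitude is $\varphi_0=\sqrt\rho/(m_\phi M_{\rm Pl})=7.2\times10^{-31}\eV/m_\phi$. Limits are weakened threefold for stochastic amplitude fluctuations~\cite{Centers}, so that $|d_g|<3A/(|K_g|\varphi_0)$. The E3/E2 data then give
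\begin{equation}
|d_g|<3.5\times10^{-7}\,\frac{m_\phi}{10^{-22}\eV}
\label{eq:limit}
\end{equation}
for $6\times10^{-23}\eV<m_\phi<2\times10^{-17}\eV$. From $2\times10^{-20}\eV$ to the same upper end, E3/Sr gives
\begin{equation}
|d_g|\lesssim1.6\times10^{-5}\,\frac{m_\phi}{10^{-20}\eV}.
\label{eq:limitSr}
\end{equation}
Both limits use central values of $K_g$ and inherit its 20\% uncertainty.

With the sensitivity of Ref.~\cite{Banerjee}, the prefactor in Eq.~\eqref{eq:limit} would be $3.2\times10^{-6}$. The factor of nine is a rescaling, so it applies at every point of the frequency-resolved exclusion curve of that work. With the E3/Sr data the total gain is about twenty. For the uniform coupling, Eq.~\eqref{eq:Kh} and the E3/E2 data give
\begin{equation}
|d_h|<2.9\times10^{-7}\,\frac{m_\phi}{10^{-22}\eV}.
\end{equation}

At low masses, the other leading laboratory results are the Yb/Cs comparison~\cite{Kobayashi} and MICROSCOPE~\cite{MICROSCOPE}. The lowest point of the Yb/Cs exclusion curve corresponds to $|d_g|\simeq1.5\times10^{-6}$, and MICROSCOPE gives about $1.2\times10^{-6}$ (see Supplemental Material). The thorium searches begin at $10^{-21}\eV$. Equation~\eqref{eq:limit} is therefore the tightest laboratory limit known to us for $6\times10^{-23}\eV<m_\phi<3\times10^{-22}\eV$. It improves on MICROSCOPE by more than a factor of three at $10^{-22}\eV$.

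We claim no record outside this window. At higher masses the EP limit on $d_g$ is stronger, as are the thorium limits with their assumed enhancement. Structure formation also disfavors a field in this window as the whole of the dark matter. If it makes up a fraction $\xi$, every clock limit weakens as $\xi^{-1/2}$, while the EP limit is unchanged. Pulsar timing probes similar masses~\cite{NANOGrav} and is not part of this laboratory comparison.

The Yb$^+$ result remains useful where thorium data exist, because the two constrain different combinations of couplings. A uniform coupling scales all strong-interaction energies together and leaves intact the cancellation that produces the low-lying isomer. We estimate that the thorium sensitivity then falls to about 30. In this direction the statistical resolution of the E3/Sr data is about eight times finer than that of the nuclear clock of Ref.~\cite{Vienna}.

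For the light-quark coupling alone, the two mechanisms are comparable. For E3/E2,
\begin{equation}
K_l=\big[-2.1(4)+2.4\,\eta_l\big]\times10^{-3}.
\end{equation}
Up to isospin breaking, this coefficient also governs the QCD axion signal. With $\eta_l=-0.34$~\cite{Banerjee}, it is 3.6 times the field-shift term alone. However, it vanishes at $\eta_l\simeq0.9$, which lies between the published estimates. We therefore quote no new limit on $d_l$ or the axion decay constant. Limits on them from this ratio require a better determination of $\eta_l$.

In summary, a UDM coupling to gluons changes the low-energy fine-structure constant by an amount largely fixed by the trace anomaly. This effect dominates the response of the Yb$^+$ octupole clock. It tightens the optical-clock limit on $d_g$ by about an order of magnitude and removes most of its dependence on nuclear modeling. Since Eq.~\eqref{eq:dalpha} does not refer to a particular atom, future searches for an oscillating $\alpha$, including those with highly charged ions, will also be searches for the gluon coupling.

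\section*{Supplemental Material}

\subsection*{Derivation of the sum rule}

The UDM frequency is far below every hadronic and atomic scale, so $\varphi$ can be treated as constant. The gluon term of Eq.~\eqref{eq:L} then shifts $g_s(\mu)$ by $-\beta d_g\varphi$, which is equivalent to $\Delta\ln\Lambda=d_g\varphi$. The $\gamma_m$ term keeps $M_q$ fixed under this shift. Omitting it, as in the Lagrangian written in Ref.~\cite{Banerjee}, would change $h_g$ by $-\gamma_m(h_l+h_s)\simeq-0.1$, which is within our error.

For $J_\mu=\sum_qQ_q\bar q\gamma_\mu q$, define
\begin{equation}
i\!\int\! d^4x\,e^{iqx}\langle TJ_\mu(x)J_\nu(0)\rangle=(q_\mu q_\nu-q^2g_{\mu\nu})\Pi(q^2).
\end{equation}
Normalize the photon kinetic term as $-F^2/(16\pi\bar\alpha)$. Integrating out quarks and gluons adds $-\Pi(0)F^2/4$, which gives Eq.~\eqref{eq:match}. The value $\Pi(0)$ is finite because all hadrons are massive. At leading order in $\alpha$ the lepton terms do not depend on $\varphi$. The hadronic shift is therefore $\Delta\alpha/\alpha=-4\pi\alpha\,\Delta\Pi(0)$, which gives Eq.~\eqref{eq:dalpha}.

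Because $J_\mu$ is conserved, $\Pi$ needs only one additive renormalization beyond those of QCD. In the $\overline{\rm MS}$ scheme, counterterms are polynomial in masses and momenta. This one is dimensionless, so it depends only on $\alpha_s(\mu)$. Thus
\begin{equation}
\left.\frac{\partial\Pi}{\partial\ln\mu}\right|_{\Lambda,M_q}=\frac{\Gamma(\mu)}{6\pi^2},
\label{eq:RG}
\end{equation}
where the photon anomalous dimension is~\cite{Baikov}
\begin{equation}
\Gamma=3\sum_qQ_q^2\Big[1+a+\Big(\frac{125}{48}-\frac{11n_f}{72}\Big)a^2+\dots\Big].
\end{equation}

The dimensionless number $\Pi(0)$ is a function of $\Lambda$, $M_q$ and $\mu$ only. Euler's theorem gives
\begin{equation}
\Big(\frac{\partial}{\partial\ln\Lambda}+\sum_q\frac{\partial}{\partial\ln M_q}+\frac{\partial}{\partial\ln\mu}\Big)\Pi(0)=0 .
\end{equation}
Inserting Eqs.~\eqref{eq:hdef} and \eqref{eq:RG}, with $n_f=3$ and $3\sum_qQ_q^2=2$, proves Eq.~\eqref{eq:sum}.

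Since $\Gamma$ does not depend on $M_q$, the coefficients $h_l$ and $h_s$ do not depend on $\mu$. It follows from Eq.~\eqref{eq:dalpha} that $d_e(\mu)+\epsilon\Gamma(\mu)d_g$ is independent of $\mu$. Imposing $d_e=0$ at a higher scale thus changes $\Gamma$ only within the interval from 2.23 to 2, and no large logarithm arises. Imposing it above the heavy-quark thresholds also changes $h_g$ only at order $a$, because those thresholds depend on $\Lambda$ through the running of the masses.

\subsection*{Calculation of $h_l$ and $h_s$}

The vector correlators are known at two loops in three-flavor chiral perturbation theory~\cite{GK,ABT}. The electromagnetic combination is $\Pi=\frac12\Pi^{(1)}_{V\pi}+\frac16\Pi^{(1)}_{V\eta}$, with the two terms given in Eqs.~(19) and (20) of Ref.~\cite{ABT}. We omit the factor $q^2$ that multiplies the $L_9^r+L_{10}^r$ term in the preprint version of the first equation, as dimensions and the SU(3) limit require.

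Setting $q^2=0$ and $3m_\eta^2=4m_K^2-m_\pi^2$, we obtain
\begin{align}
\Pi(0)={}&c+\sum_{P=\pi,K}\Big(\frac{\ell\,m_P^2}{2\pi^2F_\pi^2}-\frac1{48\pi^2}\Big)\ln\frac{m_P^2}{\mu_\chi^2}\nonumber\\
&-\frac{64}{9}(2m_\pi^2+m_K^2)\,C_{61}^r\nonumber\\
&-\frac{64}{3}(m_\pi^2+2m_K^2)\,C_{62}^r .
\label{eq:chpt}
\end{align}
Here $\ell=L_9^r+L_{10}^r$, $\mu_\chi$ is the chiral renormalization scale, and $c$ is independent of the quark masses. The $\mu_\chi$ dependence of the mass terms cancels for
\begin{equation}
\frac{dC_{61}^r}{d\ln\mu_\chi}=3\,\frac{dC_{62}^r}{d\ln\mu_\chi}=-\frac{3\ell}{64\pi^2F_\pi^2}.
\label{eq:run}
\end{equation}
The ratio of three agrees with the counterterms of Ref.~\cite{ABT}.

Defining $h_P=-6\pi^2\,\partial\Pi(0)/\partial\ln m_P^2$, we find
\begin{align}
h_\pi={}&\frac18-\frac{3\ell m_\pi^2}{F_\pi^2}\Big(1+\ln\frac{m_\pi^2}{\mu_\chi^2}\Big)\nonumber\\
&+\frac{128\pi^2}{3}m_\pi^2\,(2C_{61}^r+3C_{62}^r),\\
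h_K={}&\frac18-\frac{3\ell m_K^2}{F_\pi^2}\Big(1+\ln\frac{m_K^2}{\mu_\chi^2}\Big)\nonumber\\
&+\frac{128\pi^2}{3}m_K^2\,(C_{61}^r+6C_{62}^r).
\end{align}
The first term of $h_\pi$ is the pion loop of Refs.~\cite{Kim,Beadle}.

We use $m_\pi=135$, $m_K=495$, $F_\pi=92.4$ and $\mu_\chi=770$, all in MeV. The measured constants are $L_9^r=5.93(43)\times10^{-3}$~\cite{BT}, $L_{10}^r=-3.50(17)\times10^{-3}$ and $C_{61}^r=1.46(15)\times10^{-3}\GeV^{-2}$~\cite{Boito}. With $z=C_{62}^r/(10^{-3}\GeV^{-2})$, the successive terms are
\begin{align}
h_\pi&=0.125+0.039+0.022+0.023\,z,\nonumber\\
h_K&=0.125-0.024+0.151+0.619\,z .
\end{align}

The lowest-order relations $m_\pi^2\propto2M_l$ and $m_K^2\propto M_l+M_s$ give $h_l=h_\pi+xh_K$ and $h_s=(1-x)h_K$, where $x=m_\pi^2/(2m_K^2)=0.037$. Therefore
\begin{equation}
h_l=0.195+0.046\,z,\qquad h_s=0.242+0.596\,z ,
\end{equation}
and the sum rule gives $h_g=1.79-0.64\,z$.

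We know of no separate determination of $C_{62}^r$. Its operator has one more flavor trace than that of $C_{61}^r$, so it is suppressed by $1/N_c$, which suggests $|z|\lesssim0.5$. Equation~\eqref{eq:run} indicates the same size, since $z$ changes by 0.45 per unit of $\ln\mu_\chi$. We take $z=0\pm0.5$, which contributes 0.32 to the error of $h_g$. This is an estimate and not a rigorous bound. Even with no suppression, $z=1.5$, we would have $h_g=0.83$ and $|K_g|=1.4\times10^{-2}$ for E3/E2.

Three smaller errors remain. We allow 30\% of the one-loop terms for corrections to the meson mass relations (0.075) and half of the two-loop terms for higher orders (0.09). The measured constants contribute 0.02. Adding all four in quadrature gives 0.34. The same prescription gives the other errors in Eq.~\eqref{eq:h}. None of them enters Eq.~\eqref{eq:Kh}.

\subsection*{Dispersive check of the sum rule}

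The sign and size of the effect can be checked without the $\overline{\rm MS}$ scheme. Let $R(s)$ be the light-quark part of the hadronic cross-section ratio in $e^+e^-$ annihilation. Omitting the other contributions, the effective charge at spacelike momentum $Q$ obeys
\begin{equation}
\frac1\alpha-\frac1{\alpha(Q)}=\frac{Q^2}{3\pi}\int\frac{R(s)\,ds}{s(s+Q^2)} .
\end{equation}
Scaling all hadronic masses by $\lambda$ replaces $R(s)$ by $R(s/\lambda^2)$. On the right-hand side this is equivalent to $Q\to Q/\lambda$. At fixed $\alpha(Q)$,
\begin{equation}
\frac{d\ln\alpha}{d\ln\lambda}=\frac{2\alpha}{3\pi}\,Q^2\!\int\frac{R(s)\,ds}{(s+Q^2)^2}.
\end{equation}
The factor multiplying $2\alpha/3\pi$ is the Adler function. It is positive and equals $2(1+a+\dots)$ at large $Q$, in agreement with Eq.~\eqref{eq:sum}.

\subsection*{Comparison with other searches}

The most stringent point of the Yb/Cs search is a limit of $1.6\times10^{-6}$ on the electron-mass coupling, at $5\times10^{-22}\eV$~\cite{Kobayashi}. It includes the stochastic factor of three and uses $\rho=0.3\GeV/{\rm cm}^3$. The gluon coefficient of that ratio is 0.954 times the electron one in magnitude. At our density, this point becomes
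\begin{equation}
|d_g|<\frac{1.6\times10^{-6}}{0.954}\sqrt{\frac{0.3}{0.4}}=1.5\times10^{-6}.
\end{equation}

For a pure gluon coupling, the composition-dependent charges of Ref.~\cite{DD} give a Ti--Pt E\"otv\"os parameter of about $2.7\times10^{-3}d_g^2$. The measured value, $(-1.5\pm2.7)\times10^{-15}$~\cite{MICROSCOPE}, then implies $|d_g|\lesssim1.2\times10^{-6}$ at two standard deviations. HVP changes this limit and the Yb/Cs limit by less than 1\%, so the comparison refers to the same model.

For $^{229}$Th we give only an order-of-magnitude estimate. Under a uniform coupling, the enhancement acts only through the electromagnetic coupling at nuclear distances. This changes by about $\epsilon(\Gamma+1)d_h\varphi$, where the extra unit comes from the electron loop. With $K_\alpha=5900(2300)$~\cite{Beeks}, we find $K_h\approx1+\epsilon(\Gamma+1)K_\alpha\approx30$.

For white frequency noise with instability $\sigma_1/\sqrt{\tau/{\rm s}}$ and measurement time $T$, the error on each quadrature of a modulation is $\sigma_1\sqrt{2\,{\rm s}/T}$. The nuclear clock of Ref.~\cite{Vienna} has $\sigma_1=3\times10^{-12}$ and $T=23$\,h, which gives a resolution of $5\times10^{-16}$ in $d_h\varphi_0$. The E3/Sr data have $\sigma_1=1.1\times10^{-15}$ and $T=343$\,h~\cite{Filzinger}, which gives $6\times10^{-17}$. These two numbers compare noise levels and are not exclusion limits.

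\end{document}
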